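# Exact barrier and trapping time distributions for the local minima of the disordered Ising $p$-spin Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large $N$ distributions of barriers and Metropolis trapping times for the single-spin-flip stable configurations of the Ising $p$-spin Model, for every $p\ge2$, including $p=3$. Minima of a given energy are counted with equal weight and pooled over samples. Small barriers are exponentially distributed with an explicit rate $\lambda$. The associated trapping times follow an exact power law with the Trap Model exponent $\lambda/\beta$, and not the Step Model one. Larger barriers $b$ have the tail $\exp\{-cN^{2/3}[b\ln(N/b)]^{1/3}\}$, and we compute $c$. Escape from these deeper minima is purely activated below an explicit temperature and assisted by entropy above it. Complete proofs are given.

## I. Introduction

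The Ising $p$-spin Model [1] is a standard mean-field description of glasses [2]. At low temperature and finite size it moves between local minima of its energy. Two solvable models serve as references for this motion. In the Trap Model [3], barriers are exponentially distributed with rate $\lambda$ and are crossed by activation. The density of mean trapping times then decays as $\tau^{-1-x}$ with $x=\lambda/\beta$. In the Step Model [4], activation competes with an entropic search, and $x=2-\beta/\lambda$ for $1/2<\lambda/\beta<1$.

Trap Model aging has been proved for the Metropolis dynamics of the Random Energy Model [5], although it remains hard to observe there [6]. It has also been proved for a random hopping dynamics of the $p$-spin Model [7]. For Glauber dynamics with correlated energies there are exponential lower bounds on mixing times [8], obtained for $p=2$ from minima whose local fields have a gap. Local minima have been counted [9], and the existence and accessibility of gapped ones have been studied [10]. In the spherical model, the saddles around a minimum were counted in Ref. [11]. To our knowledge, none of these works gives the distribution of barriers or trapping times of the Ising minima.

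Stariolo and Cugliandolo [12] measured both distributions for $p=3$, $N=20$ and $T=0.2$. They fitted an exponential to the first and a power law to the second. The two exponents obeyed the Step Model relation for uncorrelated minima, and none of the tested relations for correlated ones. They left open how activation and entropic relaxation are balanced.

Here we compute both distributions for $N\to\infty$, with sharp constants, and find that balance exactly for minima with a small gap. We sample the minima uniformly at fixed energy, whereas Ref. [12] collects them along a quench. We also require a macroscopic distance between minima, rather than zero overlap.

Section II defines the model and Sec. III the observables. The theorems are stated in Sec. IV and compared with the Trap and Step Models in Sec. V. Section VI discusses their scope. The Appendices contain the proofs.

## II. The $p$-spin Model

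For fixed $p\ge2$ and $\sigma\in\{\pm1\}^N$, the energy is
$$E(\sigma)=-\sum_{|A|=p}J_A\prod_{i\in A}\sigma_i .$$
The $J_A$ are independent centered Gaussians of variance $p!/2N^{p-1}$, as in Ref. [12]. Time is continuous, and each spin flips at rate $\min(1,e^{-\beta\Delta E})$ with $\beta=1/T$.

Let $\sigma^S$ be $\sigma$ with the spins in $S$ reversed. We identify $\sigma^S$ with $S$ and write
$$D(S)=E(\sigma^S)-E(\sigma),\qquad \Delta_i=D(\{i\}).$$
We call the $\Delta_i$ the local fields. They satisfy $\sum_i\Delta_i=-2pE(\sigma)$.

## III. Methodology

We use the following objects.

- *Locally stable configurations* (LSC) are those with all $\Delta_i>0$. Fix $u<0$. We write $\mathbb P$ for the law of the couplings given that $\sigma=(1,\dots,1)$ is an LSC of energy $Nu$. By gauge invariance, $\mathbb P$ gives the histograms of all LSC of that energy, pooled over samples.
- *The target* $\mathcal L_q$ is the set of LSC whose overlap with $\sigma$ is at most $q$.
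- *The barrier* $B$ is the minimum of $\max D$ over all single-flip paths from $\sigma$ to $\mathcal L_q$.
- *The trapping time* $\tau$ is the mean total time spent at $\sigma$, returns included, before the dynamics started at $\sigma$ reaches $\mathcal L_q$.

If $\mathcal L_q$ is empty, then $B=\tau=\infty$.

Give each edge $(S,S')$ of the hypercube the resistance $e^{\beta\max(D(S),D(S'))}$. Then $\tau$ is the effective resistance between $\sigma$ and $\mathcal L_q$. By Thomson's principle, it is at most the energy $\sum(\text{flow})^2\times(\text{resistance})$ of any unit flow between them [13].

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $z$ solve $z+\varphi(z)/\Phi(z)=\sqrt{2p}\,|u|$, and set
$$\rho=\frac{\varphi(z)}{\sqrt{2p}\,\Phi(z)},\qquad \lambda=\rho N,\qquad v=8p(p-1),\qquad \kappa=\frac1{4\sqrt e}.$$
The constant $\rho$ is the density of local fields at zero.

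## IV. Results

There is $q_0=q_0(p,u)<1$ such that the two theorems below hold for every fixed $q\in[q_0,1)$ as $N\to\infty$.

**Theorem 1.**

(a) For $b=o(N^{-1/2})$,
$$\ln\mathbb P(B>b)=-(1+o(1))\lambda b+o(1).$$

(b) If $\lambda/\beta\to x\in(0,\infty)$, then for every $t\ge1$,
$$\mathbb P(\tau>t)\to\frac{e^{-\gamma x}}{\Gamma(1+x)}\,t^{-x},$$
where $\gamma$ is Euler's constant.

Both statements also hold when the target is the set of all LSC other than $\sigma$.

In this regime, flipping the softest spin destabilizes of order $\sqrt N$ others and starts a macroscopic avalanche. Larger barriers require a gap $h$ in the local fields. To describe them, put
$$L=\ln\frac1h,\qquad n=\frac{Nh^2}{v},\qquad k=\frac nL,\qquad \theta=\frac{\beta h}{L},$$
and
$$F(\theta)=\begin{cases}(1-1/\theta)^2, & 1<\theta\le2,\\[2pt] \frac14+\frac12\ln(\theta/2), & 2\le\theta\le2\sqrt e,\\[2pt] \kappa\theta, & \theta\ge2\sqrt e.\end{cases}$$

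**Theorem 2.** Let $\sqrt{\ln N/N}\ll h\ll1$. In the statements about $\tau$, assume $\liminf\theta>1$.

(a) $\ln\mathbb P(B>\kappa kh)\sim-\rho Nh$. Equivalently, for $\sqrt{\ln N/N}\ll b\ll N$,
$$-\ln\mathbb P(B>b)\sim\rho\left[\frac{32\sqrt e}{3}\,p(p-1)\right]^{1/3}N^{2/3}\left(b\ln\frac Nb\right)^{1/3}.$$

(b) $\ln\mathbb P\big(\ln\tau>nF(\theta)\big)\sim-\rho Nh$.

(c) Given $\min_i\Delta_i>h$, the ratios $B/(\kappa kh)$ and $\ln\tau/(nF(\theta))$ tend to 1 in probability.

For $p=3$ the prefactor in (a) is $4e^{1/6}\rho$. The gap $h$ may vanish arbitrarily slowly. The theorem therefore includes the limit $N\to\infty$ followed by $T\to0$, in which barriers are extensive and times are exponential in $N$.

The mechanism is a nucleation. Flipping $t$ spins at the edge of the gap costs $th$, while a well chosen group gains of order $t^{3/2}\sqrt{vL/N}$ from its internal couplings. The two terms balance at $t$ of order $k$. The optimal path climbs until $t=k/(2\sqrt e)$, keeps a constant energy until $t=k/2$, and then descends.

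The competition between soft spins and their couplings is the basis of marginal stability arguments [14]. The gain is that of the large average submatrix problem [15]. The additional difficulty here is to optimize over whole paths, including those that undo earlier flips.

## V. Trap Models

Theorem 1 gives both ingredients of the Trap Model: an exponential barrier distribution, and a density of mean trapping times proportional to $\tau^{-1-x}$ with $x=\lambda/\beta$. This includes the window $1/2<x<1$, where the Step Model predicts an exponent smaller by $(1-x)^2/x$.

In the range of Theorem 2 the exponents depend on the scale. Define them as the slopes of the limiting curves for $\mathcal I=-\ln\mathbb P$, taken at equal $\mathcal I$:
$$\lambda_{\rm loc}=\frac{d\mathcal I}{db},\qquad x_{\rm loc}=\frac{d\mathcal I}{d\ln t}.$$
Differentiating with respect to $h$ gives, to leading order,
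$$x_{\rm loc}=\frac{\rho v}{h\,(2F+\theta F')},\qquad \frac{x_{\rm loc}}{\lambda_{\rm loc}/\beta}=\frac{3\kappa\theta}{2F+\theta F'}.$$

| Regime | Escape | $x_{\rm loc}/(\lambda_{\rm loc}/\beta)$ |
|---|---|---|
| $1<\theta\le2$ | over the annealed free energy barrier | $3\kappa\theta^2/[2(\theta-1)]$ |
| $2\le\theta<2\sqrt e$ | along exponentially many flat paths | $3\kappa\theta/[1+\ln(\theta/2)]$ |
| $\theta\ge2\sqrt e$ | Arrhenius, $\ln\tau\sim\beta B$ | $1$ |

*Table I. The three escape regimes. The Trap Model corresponds to a ratio equal to 1.*

The Arrhenius law holds to leading order precisely for $T\le h/(2\sqrt e\,L)$. At higher temperature $F(\theta)<\kappa\theta$, so entropy shortens the trapping time. The ratio in Table I is never below $3/(2\sqrt e)\approx0.91$.

The Step Model formula always gives $x<2$. Since $h\to0$, a bounded $x_{\rm loc}$ forces $\theta\to\infty$, where $x_{\rm loc}=\lambda_{\rm loc}/\beta$. In the range of both theorems, the Step relation therefore holds only at $x=1$, where it coincides with the Trap relation.

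## VI. Discussion

We have obtained the barrier and trapping time distributions of the Ising $p$-spin minima, and the crossover from activated to entropy-assisted escape. The barrier tail is exponential only on a microscopic scale. Wherever the trapping time exponent is of order one, it takes the Trap Model value.

These results do not contradict the measurements of Ref. [12] at $N=20$, and three differences should be kept in mind.

First, our ensemble is uniform at fixed energy and pooled over samples. We have not shown that it describes a single typical sample or the minima selected by a quench. The latter are expected to be marginally stable [14].

Second, we use the optimal barrier and the residence time. Reference [12] uses the highest point of the realized trajectory and the time taken to reach it.

Third, our upper bounds require $q\ge q_0$. Lowering $q$ can only increase $B$ and $\tau$, so our lower bounds on the tails hold for uncorrelated minima too. Matching bounds at $q=0$ remain open.

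## Appendix A: Local fields and the pair model

Throughout, $c$ and $C$ denote positive constants. Let $\mathcal N(y)=\#\{i:\Delta_i\le y\}$.

**Lemma 1.** Under $\mathbb P$ the following hold.

(i) For $h\to0$, $\ln\mathbb P(\min_i\Delta_i>h)\sim-\lambda h$. Given this event, with probability tending to one,
$$\sum_ie^{-L(\Delta_i-h)/2h}\le Nh. \tag{A1}$$

(ii) The points $\lambda\Delta_i$ converge to a Poisson process of unit rate, and each $\Delta_i$ has a bounded density.

(iii) For $h\to0$ with $Nh\to\infty$, we have $\mathbb P(\mathcal N(h)<\eta Nh)\le e^{-(\rho-o_\eta(1))Nh}$, where $o_\eta(1)\to0$ as $\eta\to0$. For $y_0\ge1/N$, with probability at least $1-Ce^{-cNy_0}$, we have $\mathcal N(y)\ge cNy$ for all $y\in[y_0,1]$.

*Proof.* Before conditioning, $\Delta$ is Gaussian with covariance $\varsigma^2I+O(1/N)\mathbf 1\mathbf 1^{\top}$, where $\varsigma^2\to2p$ and the second coefficient is positive. Under $\mathbb P$ its density is thus proportional to $e^{-|\Delta|^2/2\varsigma^2}$ on the simplex $\Delta_i>0$, $\sum_i\Delta_i=2p|u|N$.

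This is the law of i.i.d. Gaussians truncated to $(0,\infty)$ and conditioned on their sum. Their center is arbitrary, and we choose it so that their mean is $2p|u|$. Their density at zero then tends to $\rho$.

The local central limit theorem has two consequences, locally uniformly in $u$. The joint density of finitely many coordinates is bounded and converges locally uniformly to the product density. An event involving at most $(1-\eta)N$ coordinates has at most $C_\eta$ times its i.i.d. probability. The first fact gives (ii). The second gives (iii), by the binomial Chernoff bound and a union over dyadic $y$.

Given $\min_i\Delta_i>h$, the vector $(\Delta_i-h)$ has the same type of law, with mean $2p|u|-h$. The hazard rate of the minimum is therefore $N(\rho+o(1))$, and the sum in (A1) has expectation $O(Nh/L)$. This proves (i). ∎

**Lemma 2.** On an enlarged probability space there are i.i.d. centered Gaussians $g_{ij}$, independent of $\Delta$, of variance $v_N/N$ with $v_N\to v$, and with the following property. Put
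$$\Delta(S)=\sum_{i\in S}\Delta_i,\qquad W(S)=\sum_{i<j\in S}g_{ij},\qquad D_0(S)=\Delta(S)-W(S).$$
For each $\eta>0$ there is $\delta>0$ such that, given any $\Delta$, with probability at least $1-e^{-cN}$,
$$|D(S)-D_0(S)|\le C\frac{|S|}N\Delta(S)+\eta\frac{|S|^{3/2}}{\sqrt N}\qquad\text{for all }|S|\le\delta N. \tag{A2}$$

*Proof.* We have exactly $D(S)=\Delta(S)-\hat W(S)$, where $\hat W(S)=4\sum_AJ_A\lfloor|A\cap S|/2\rfloor$.

Let $t=|S|$. The unconditioned covariance of $\hat W(S)$ with $\Delta_i$ takes one value $O(t/N)$ for $i\in S$, and one value $O(t^2/N^2)$ for $i\notin S$. The regression of $\hat W(S)$ on $\Delta$ is therefore
$$m_S(\Delta)=O(t/N)\,\Delta(S)+O(t^2/N^2)\sum_i\Delta_i .$$
Given $\Delta$, we may write $\hat W(S)=m_S(\Delta)+\hat W'(S)-m_S(\Delta')$, where primes refer to an independent unconditioned copy of $J$. The last term has variance $O(t^3/N^2)$.

Let $G_{ij}=4\sum_{A\supset\{i,j\}}J'_A$. The difference $\hat W'(S)-\sum_{i<j\in S}G_{ij}$ involves only sets with $|A\cap S|\ge3$, so its variance is also $O(t^3/N^2)$.

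Comparing covariances, we can represent $G_{ij}=g_{ij}+\xi_i+\xi_j+\zeta$ with independent centered Gaussians. The variances of $g_{ij}$, $\xi_i$ and $\zeta$ are $8p!/N^{p-1}$ times $\binom{N-4}{p-2}$, $\binom{N-4}{p-3}$ and $\binom{N-4}{p-4}$, respectively. Summed over the pairs in $S$, the $\xi$ and $\zeta$ terms have variance $O(t^3/N^2)$.

Thus $D(S)-D_0(S)$ equals $-m_S(\Delta)$ plus a centered Gaussian of variance $O(t^3/N^2)$. This Gaussian exceeds $\eta t^{3/2}/(2\sqrt N)$ in absolute value with probability at most $2e^{-c\eta^2N}$. For small $\delta$, a union bound over $S$ gives (A2). ∎

From now on we use $v_N$ in the definitions of $n$ and $k$. This changes them by a factor $1+o(1)$.

## Appendix B: Avalanches and proof of Theorem 1

Call a set $S$ of size $t\ge2$ *supercritical* if all its spins have $\Delta_i\le\sqrt{t/N}$ and $D_0(S)\le-t^{3/2}/(6\sqrt N)$.

**Lemma 3.** There are $\delta>0$ and $q_0<1$ such that, for $1\le K\le\delta N/2$, the following hold with probability at least $1-Ce^{-c\sqrt{NK}}$.

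(i) Every $S$ of size $t\in[K,\delta N]$ has at least $c\sqrt{Nt}$ outside spins $j$ with $\Delta_j\le\sqrt{t/N}$ and $D_0(S\cup\{j\})\le D_0(S)-\sqrt{t/N}$.

(ii) Every supercritical $S$ of size $t\in[K,\delta N/2]$ is joined to $\mathcal L_{q_0}$ by a path on which $D\le-t^{3/2}/(12\sqrt N)$. For $\beta\ge C$, this path has resistance at most $2N\exp[-\beta t^{3/2}/(12\sqrt N)]$.

*Proof.* (i) By Lemma 1(iii), for small $\delta$ there are at least $c\sqrt{Nt}$ outside spins with $\Delta_j\le\sqrt{t/N}$. Each has $\sum_{i\in S}g_{ij}\ge2\sqrt{t/N}$ independently, with probability bounded below. So (i) fails for a given $S$ with probability at most $e^{-c\sqrt{Nt}}$. This beats the number $\binom Nt\le e^{t\ln(eN/t)}$ of sets when $\delta$ is small.

(ii) Adding a spin from (i) keeps a set supercritical, so we can grow $S$ to size $\lfloor\delta N\rfloor$. By (A2) with $\eta=1/24$ and small $\delta$, a supercritical set of size $t'$ has $D\le-t'^{3/2}/(12\sqrt N)$. The growth therefore ends at $D\le-c_1N$, with $c_1=\delta^{3/2}/13$. We then descend monotonically to an LSC. The descent has resistance at most $2^Ne^{-\beta c_1N}$, which gives the stated bound.

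It remains to locate this LSC. For $|S|\le\delta'N$, the variance of $W(S)$ is at most $C\delta'^2N$. For small $\delta'$, a union bound and (A2) show that all such sets have $D>-c_1N$, except with probability $e^{-cN}$. The final LSC thus has overlap at most $q_0=1-2\delta'$. ∎

*Proof of Theorem 1.* Call $i$ soft if $\Delta_i\le1/(2\sqrt N)$. Apply Lemma 1(iii), and Lemma 3 with $K=1$. Except with probability $Ce^{-c\sqrt N}$, a soft spin exists, and each soft $i$ has at least $c\sqrt N$ partners $j$ for which $\{i,j\}$ is supercritical. Then $B=\min_i\Delta_i$, and (a) follows from Lemma 1(i).

For (b), let $\Sigma=\sum_ie^{-\beta\Delta_i}$ and let $\Sigma'$ be its restriction to soft spins. The edges leaving $\sigma$ give $\tau\ge1/\Sigma$.

For the converse, send a flow $e^{-\beta\Delta_i}/\Sigma'$ to each soft $\{i\}$. Split it equally among the partners of $i$, and continue along the paths of Lemma 3(ii). The three stages have energies at most $1/\Sigma'$, $C/(\sqrt N\,\Sigma')$ and $e^{-c\sqrt N}$. Also $\Sigma-\Sigma'\le Ne^{-c\sqrt N}$.

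By Lemma 1(ii), $\Sigma$ converges in law to the sum $\mathcal D$ of the points of a Poisson process of intensity $x\,dy/y$ on $(0,1)$. The triangle inequality for flows then shows that $1/\tau$ has the same limit. The variable $\mathcal D$ has the generalized Dickman law, for which [16]
$$\Pr(\mathcal D<y)=\frac{e^{-\gamma x}y^x}{\Gamma(1+x)},\qquad 0<y\le1 .$$
This proves (b).

Enlarging the target can only decrease $B$ and $\tau$, and it preserves $B\ge\min_i\Delta_i$ and $\tau\ge1/\Sigma$. This proves the last assertion. ∎

## Appendix C: Lower bound on barriers and trapping times

In Appendices C and D we assume the hypotheses of Theorem 2. Then $k\to\infty$, and both $\ln N$ and $k\ln L$ are $o(n)$. We put $a=\min(\theta,2\sqrt e)$, so that $F(\theta)=(\theta/a)F(a)$. For statements about $B$ we take $a=2\sqrt e$.

We also rescale $\tilde g=Lg/h$ and $\tilde W=LW/h$. Each $\tilde g_{ij}$ has variance $L/k$.

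**Proposition 1.** Fix $\varepsilon>0$. Given any $\Delta$ with $\min_i\Delta_i\ge h$ that satisfies (A1), with probability tending to one,
$$B\ge(\kappa-\varepsilon)kh,\qquad \ln\tau\ge(1-\varepsilon)nF(\theta).$$

*Proof.* Put $d_i=(1-Ck/N)L\Delta_i/h$, $d(S)=\sum_{i\in S}d_i$ and $H=d-\tilde W$. By (A2),
$$LD(S)/h\ge H(S)-o(n)\qquad\text{for }|S|\le k.$$
We have $d_i\ge L-o(1)+L(\Delta_i-h)/2h$, so (A1) gives $\sum_ie^{-d_i}\le CkL$. For bounded $\alpha\ge1$ and $j\le k$, it follows that
$$\sum_{|S|=j}e^{-\alpha d(S)}\le\frac{(CkL)^j}{j!}\,e^{-(\alpha-1)j(L-o(1))}\le e^{-(\alpha-1)jL+o(n)}. \tag{C1}$$

**Case $a\le2$.** Every escape crosses the size $j=\lfloor2(a-1)k/a^2\rfloor$. Hence $1/\tau\le Ne^{o(n)}Y$, with $Y=\sum_{|S|=j}e^{-aH(S)}$. By (C1),
$$\mathbb EY\le\exp\Big[-(a-1)jL+\frac{a^2j^2L}{4k}+o(n)\Big]=e^{-nF(a)+o(n)} .$$
Markov's inequality concludes this case.

**Case $a>2$.** Let $r=\lfloor k/2\rfloor$. Suppose a path first reaches size $r$ at the set $S$. For each $1\le j\le r$, it has by then visited a set $S'$ with $|S'|\le r$ and $|S'\cap S|=j$. This is true whether or not the path undoes flips. Define
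$$Z_j(S)=\sum_{|S'|\le r,\ |S'\cap S|=j}e^{-aH(S')},\qquad Y=\sum_{|S|=r}\ \min_{1\le j\le r}Z_j(S).$$

Applying the observation to an optimal path gives $e^{-aLB/h}\le e^{o(n)}Y$.

Next, $1/\tau$ is the rate at which excursions from $\sigma$ reach the target. The rate of excursions that visit a given $S'$ is the effective conductance from $\sigma$ to $S'$, which is at most $Ne^{-\beta D(S')}$. Classify excursions by their first set of size $r$, and use $\theta\ge a$. This gives $1/\tau\le N(e^{o(n)}Y)^{\theta/a}$.

By Markov's inequality, it now suffices to prove
$$\mathbb EY\le e^{-nF(a)+o(n)}. \tag{C2}$$

Choose a fixed number $m$ of levels $j_i=\lfloor y_ik\rfloor$ with $y_i\in[1/a,1/2]$, and positive weights $a_i$ with $\sum_{i\le m}a_i=a-2$. Note that $a-2\le2\sqrt e-2<2$. Since $Z_r(S)=e^{-aH(S)}$, bounding the minimum by a geometric mean gives
$$\min_jZ_j(S)\le e^{-2H(S)}\prod_{i\le m}Z_{j_i}(S)^{a_i/a}.$$
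Split $S'=I\cup R$ with $I\subset S$ and $R\cap S=\emptyset$, and put
$$U(I)=\sum_{R\cap S=\emptyset,\ |R|\le r-|I|}e^{-a[H(I\cup R)-H(I)]} .$$
Since powers with exponent at most one are subadditive,
$$Y\le\sum_{|S|=r}\ \sum_{I_i\subset S,\ |I_i|=j_i}e^{-2H(S)-\sum_ia_iH(I_i)}\prod_iU(I_i)^{a_i/a}. \tag{C3}$$
The exponential involves only couplings inside $S$, and the $U(I_i)$ involve none of them. The two factors are therefore independent.

The variance of $H(I\cup R)-H(I)$ is at most $|R|rL/k\le|R|L/2$. Using $2/a\le1$ and (C1),
$$\mathbb E\,U(I)^{2/a}\le\sum_{|R|\le r}e^{-2d(R)+|R|L}\le e^{o(n)}.$$
Since $\sum_ia_i/2<1$, Hölder's inequality gives $\mathbb E\prod_iU(I_i)^{a_i/a}\le e^{o(n)}$.

For the exponential in (C3), let $\mu=\sum_ia_i\delta_{y_i}+2\delta_{1/2}$. We use $|I_i\cap I_{i'}|\le\min(j_i,j_{i'})$ in the variance, $d(I_i)\ge j_i(L-o(1))$, and (C1) for the sum over $S$. There are at most $2^{mr}=e^{o(n)}$ choices of the $I_i$. We obtain
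$$\frac{\ln\mathbb EY}{n}\le\frac12-\int y\,d\mu+\frac14\iint\min(y,y')^2\,d\mu\,d\mu+o(1).$$
Now refine the atoms so that $\mu([y,1/2])$ approaches $\min(a,1/y)$. The single integral tends to $1+\ln(a/2)$ and the double integral to $1+2\ln(a/2)$. The right side tends to $-\frac14-\frac12\ln(a/2)=-F(a)$, which proves (C2). ∎

## Appendix D: Upper bound and proof of Theorem 2

**Proposition 2.** Fix $\eta,\varepsilon>0$. There is $\Lambda_N\to\infty$ such that, except with probability $e^{-\Lambda_NNh}$, the condition $\mathcal N(h)\ge\eta Nh$ implies
$$B\le(\kappa+\varepsilon)kh,\qquad \ln\tau\le(1+\varepsilon)nF(\theta).$$

The proof uses planting and a transfer by concentration, two ideas from Ref. [17]. Its entropy constraint is of the kind found in the continuous random energy model [18]. Concentration for a single path would give only an error probability $e^{-cNh^2}$, which is too large. We improve it by constructing a family of paths spread over many different couplings.

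*Proof.* We may take $\varepsilon$ small, and we prove the bounds with $C\varepsilon$ in place of $\varepsilon$.

**Step 1: the profile.** Define
$$\psi(y)=\min\{a,\max(1/y,\sqrt{2/y})\},$$
$$w(y)=\int_0^yy'\psi(y')\,dy',\qquad s(y)=y-\frac12\int_0^yy'\psi(y')^2\,dy',$$
and $\bar s(y)=\inf_{y'\ge y}s(y')$. We claim that
$$0\le s\le1,\qquad \theta\,[y-w(y)]-\bar s(y)\le F(\theta). \tag{D1}$$

On the initial interval where $\psi=a$, we have $s=y-a^2y^2/4$ and
$$a(y-w)-s=(a-1)y-a^2y^2/4\le(1-1/a)^2 .$$
If $a\le2$, then $s$ increases on this interval. Beyond it, $s$ is constant and $y-w$ decreases, which proves the claim.

If $a>2$, the interval is $[0,1/a]$. After it, $s$ decreases to $s_*=\frac14-\frac12\ln(a/2)\ge0$ at $y=1/2$ and then stays constant. Hence $\bar s=\min(s,s_*)$ and $\max(y-w)=1/(2a)$. For $\theta=a$, the claim follows from $\frac12-s_*=F(a)$ and $(1-1/a)^2\le F(a)$. For $\theta>a$, it follows from $\theta/(2a)=\kappa\theta$.

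**Step 2: planting.** Condition on $\Delta$ with $\mathcal N(h)\ge\eta Nh$. Let $K=\lceil kL^2\rceil$. Among the spins with $\Delta_i\le h$, form $K$ disjoint pools of size $M=\lfloor\eta Nh/K\rfloor$. Then $\ln M=L-O(\ln L)$.

A path $\pi$ chooses one spin $\pi_t$ from each pool, and visits the sets $S_t=\{\pi_1,\dots,\pi_t\}$. With $a_t=(1-\varepsilon)\psi(t/k)$ and $O\subset\{1,\dots,K\}$, put
$$X_O(\pi)=\sum_{t'<t;\ t,t'\in O}a_t\,\tilde g_{\pi_{t'}\pi_t},\qquad V_O=\operatorname{Var}X_O .$$
We omit the index when $O$ is the whole set. Let $j=|O|$. Since $\psi$ is nonincreasing, $V_O$ is largest for $O=\{1,\dots,j\}$. Therefore
$$V_O\le2(1-\varepsilon)^2\,[\,jL-ns(j/k)\,],\qquad V_O\le6j^2L/k. \tag{D2}$$

Define a law $\mathbb Q$ as follows. Choose $\pi^*$ uniformly, and shift each $\tilde g_{\pi^*_{t'}\pi^*_t}$ with $t'<t$ by $a_tL/k$. The density of $\tilde g$ under $\mathbb Q$, relative to its original law, is
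$$Z=M^{-K}\sum_\pi e^{X(\pi)-V/2}.$$
Given $\tilde g$, the path $\pi^*$ has the law $\nu_g(\pi)\propto e^{X(\pi)}$. Moreover $\mathbb Q(Z<h^{0.05})\le h^{0.05}$.

Under $\mathbb Q$, the variable $X_O(\pi^*)$ has mean and variance $V_O$. Let $\mathcal T$ be the event that $X_O(\pi^*)\le V_O+\varepsilon jL/4$ for all $O$. By (D2), each of these inequalities fails with probability at most $e^{-c\varepsilon^2L\max(j,k)}$. Since
$$\binom Kj\le e^{C\max(j,k)\ln L}, \tag{D3}$$
we have $\mathbb Q(\mathcal T)\to1$.

Let $Z_O$ be the part of $Z$ coming from paths that agree with $\pi^*$ exactly on $O$. Averaging over the unplanted couplings gives
$$\mathbb E_{\mathbb Q}[Z_O;\mathcal T]\le M^{-j}e^{V_O/2+\varepsilon jL/4}.$$
By (D2), this yields
$$\mathbb E_{\mathbb Q}[Z_O;\mathcal T]\le\begin{cases}e^{-(1-\varepsilon)^2ns(j/k)-\varepsilon jL/2}, & \text{all }j,\\[2pt] h^{0.8j}, & j\le k/30.\end{cases} \tag{D4}$$

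**Step 3: good paths.** Write $O(\pi,\pi')$ for the set of positions where two paths agree, and define
$$\operatorname{err}(\pi)=\max_{t\le K}\frac{|\tilde W(S_t)-(1-\varepsilon)nw(t/k)|}{L\max(t,k)} .$$
For some $\varepsilon_N\to0$, with $\mathbb Q$-probability tending to one, $\pi=\pi^*$ has three properties:

1. $\operatorname{err}(\pi)\le\varepsilon_N$.
2. $\nu_g\{\pi':S_t(\pi')=S_t(\pi)\}\le e^{-n[\bar s(t/k)-3\varepsilon]}$ for all $t$.
3. $\sum_{\pi'}\nu_g(\pi')\binom{|O(\pi,\pi')|}{2}\le K^2h^{3/2}$.

For property 1, the mean of $\tilde W(S_t)$ is a Riemann sum equal to $(1-\varepsilon)nw(t/k)+O(Lt/k)$. Its standard deviation is at most $L\max(t,k)/\sqrt n$. A union bound over $t$ suffices, because $\ln N=o(n)$.

For property 2, the left side is $Z^{-1}\sum_{O\supset\{1,\dots,t\}}Z_O$. By (D3) and (D4), this sum has expectation at most $e^{-n[\bar s(t/k)-2\varepsilon]+o(n)}$ on $\mathcal T$. Apply Markov's inequality, a union bound over $t$, and $Z\ge h^{0.05}$.

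For property 3, put $j_0=Kh^{0.8}$. Agreements of size $j\le10j_0$ contribute at most $50j_0^2$. For the others, (D3) and (D4) give
$$\sum_{|O|>10j_0}\binom{|O|}2\mathbb E_{\mathbb Q}[Z_O;\mathcal T]\le\sum_{j>10j_0}\binom j2\frac{j_0^j}{j!}+K^2e^{-c\varepsilon n}\le Cj_0^2 .$$
By Markov's inequality and $Z\ge h^{0.05}$, the total is at most $j_0^2(50+h^{-0.09})\le K^2h^{3/2}$, with probability tending to one.

**Step 4: transfer to the original law.** Let $\mathcal M$ be the set of probability laws $\nu$ on paths that satisfy
$$\nu\{S_t=S\}\le2e^{-n[\bar s(t/k)-3\varepsilon]}\quad\text{for all }t\text{ and }S,$$
$$\sum_{i<i'}\nu\{i,i'\in S_K\}^2\le2K^2h^{3/2}.$$
The last sum is the mean of $\binom{|O|}2$ for two independent paths drawn from $\nu$. The set $\mathcal M$ does not depend on $\tilde g$. Put
$$\Psi(\tilde g)=\min_{\nu\in\mathcal M}\ \sum_\pi\nu(\pi)\operatorname{err}(\pi).$$

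By Step 3, with $\mathbb Q$-probability at least $1/2$, the paths with properties 1–3 have $\nu_g$-mass at least $1/2$. Conditioning $\nu_g$ on them gives an element of $\mathcal M$, so $\Psi\le\varepsilon_N$. We have $\mathbb EZ^2\le e^V\le e^{4nL^2}$. By Cauchy–Schwarz, under the original law,
$$\mathbb P(\Psi\le\varepsilon_N)\ge\tfrac14e^{-4nL^2}. \tag{D5}$$

A change $g'$ in $\tilde g$ changes $\Psi$ by at most
$$\sup_{\nu\in\mathcal M}\frac1n\sum_{i<i'}\nu\{i,i'\in S_K\}\,|g'_{ii'}|\le\frac{\sqrt2\,Kh^{3/4}}{n}\,\|g'\|_2 .$$
As a function of standard Gaussians, $\Psi$ thus has Lipschitz constant $\ell\le CL^2h^{3/4}/\sqrt n$. Gaussian concentration states that $\Psi$ deviates from its mean by $t$ in a given direction with probability at most $e^{-t^2/2\ell^2}$. Together with (D5), this gives $\mathbb E\Psi\le\varepsilon_N+CL^3h^{3/4}\to0$. Applying it once more,
$$\mathbb P(\Psi>\varepsilon/2)\le\exp(-c\varepsilon^2Nh^{1/2}/L^4).$$
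Here $h^{1/2}/L^4\gg h$, as required.

**Step 5: the flow.** Assume $\Psi\le\varepsilon/2$, the bound (A2), and the conclusions of Lemma 3 for this $K$. Since $\sqrt{NK}\ge cNh\sqrt L$, the total exceptional probability is at most $e^{-\Lambda_NNh}$ for some $\Lambda_N\to\infty$.

Condition a minimizing $\nu$ on $\operatorname{err}\le\varepsilon$, an event of mass at least $1/2$. Along every remaining path, with $y=t/k$,
$$LD_0(S_t)/h\le n\,[\,y-(1-\varepsilon)w(y)+\varepsilon\max(y,1)\,].$$
By (A2), $LD/h$ differs from $LD_0/h$ by $o(n)\max(y,1)^{3/2}$. For large $y$, the function $w(y)$ is of order $y^{3/2}$. Hence there is a constant $y_0$ such that
$$LD(S_t)/h\le n\,[\,y-w(y)+C\varepsilon\,]\qquad\text{for }y\le y_0,$$
while both $D(S_t)$ and $D_0(S_t)$ are at most $-c\,kh\,y^{3/2}$ for $y\ge y_0$.

Since $k^{3/2}/\sqrt N=kh/\sqrt{v_NL}$ and $h\le\sqrt{K/N}$, the set $S_K$ is supercritical. Lemma 3(ii) continues each path to $\mathcal L_q$ with $D\le0$.

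Taking $a=2\sqrt e$, for which $\max(y-w)=\kappa$, we obtain $B\le(\kappa+C\varepsilon)kh$.

For $\tau$, average the paths to obtain a unit flow. An edge entering $S_t$ carries at most $4e^{-n[\bar s(y)-3\varepsilon]}$, and the flows on the edges at step $t$ sum to one. By (D1), the first $K$ steps have energy at most $4Ke^{n[F(\theta)+C\varepsilon\theta]}$. Since $\beta\to\infty$, the continuations have energy at most $2N$, by convexity. Finally, $\theta/F(\theta)$ is bounded, so $\ln\tau\le(1+C\varepsilon)nF(\theta)$. ∎

*Proof of Theorem 2.* Proposition 1 and Lemma 1(i) give
$$\mathbb P\big(B\ge(\kappa-\varepsilon)kh\big)\ge e^{-(1+o(1))\rho Nh}.$$
Proposition 2 and Lemma 1(iii) give
$$\mathbb P\big(B>(\kappa+\varepsilon)kh\big)\le e^{-(\rho-o_\eta(1))Nh}+e^{-\Lambda_NNh}.$$
The same bounds hold for $\ln\tau$, with thresholds $(1\mp\varepsilon)nF(\theta)$.

Now replace $h$ by $(1\pm\varepsilon')h$. This changes both $kh$ and $nF(\theta)$, in the same direction as $h$, by a relative amount at least $\varepsilon'$. Choose $\varepsilon\ll\varepsilon'$, and then let $\eta,\varepsilon'\to0$. This proves (a) and (b). The explicit form of (a) follows from $b=\kappa Nh^3/(vL)$ and $L\sim\frac13\ln(N/b)$.

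In (c), the lower bounds are those of Proposition 1. Given $\min_i\Delta_i>h$, the shift in the proof of Lemma 1 shows that $\mathcal N((1+\varepsilon)h)\ge c\varepsilon Nh$ with probability tending to one. Apply Proposition 2 at $(1+\varepsilon)h$. Its exceptional probability is negligible compared with $\mathbb P(\min_i\Delta_i>h)$, and letting $\varepsilon\to0$ gives the upper bounds. ∎
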